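# A short proof of the second main theorem for moving hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the truncated second main theorem of Dethloff and Tan for meromorphic maps $\mathbb C^m\to\mathbb P^n$ and slowly moving hypersurfaces. A dimension count replaces the filtrations and Chow weights of earlier proofs. One partial fraction identity then gives both the growth estimate and the truncation. The resulting explicit truncation level is polynomial in $1/\varepsilon$.

## 1. Introduction

### The theorem

Let $f:\mathbb C^m\to\mathbb P^n$ be a nonconstant meromorphic map with reduced representation $(f_0,\dots,f_n)$, and put $\|f\|=\max_i|f_i|$. Let $\int_r$ denote the mean over the sphere of radius $r$. The characteristic function is $T_f(r)=\int_r\log\|f\|-\int_1\log\|f\|$.

We write $S(r)$ for any quantity that is $o(T_f(r))$ outside a set of finite measure. A meromorphic function $a$ is *small* if $T_a(r)=S(r)$. For a meromorphic function $g\not\equiv0$, we write $\nu_g$ for its zero divisor, and $N_g$ and $N_g^{(L)}$ for the counting functions of $\nu_g$ and $\min(\nu_g,L)$.

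Let $Q_1,\dots,Q_q$, with $q\ge n+1$, be forms in $x=(x_0,\dots,x_n)$ of degrees $d_j\ge1$ with small coefficients. Let $K$ be the field generated over $\mathbb C$ by the ratios of the nonzero coefficients of each $Q_j$. All elements of $K$ are small. The hypotheses are those of [DT1].

* **General position.** There is a point $z_0\in\mathbb C^m$, at which all coefficients are holomorphic, such that no $n+1$ of the forms $Q_j(z_0)$ have a common zero in $\mathbb P^n$.
* **Nondegeneracy.** $P(f)\not\equiv0$ for every nonzero form $P\in K[x]$.

It suffices to consider $0<\varepsilon\le1$. Put
$$
d=\max_j d_j,\qquad k=\Big\lfloor\frac{2(n+1)}{\varepsilon}\Big\rfloor+2,\qquad u=(n+1)^2(d-1)k+1,
$$
$$
M=\binom{u+n}{n},\qquad \kappa=\sum_{j=1}^q\left(\binom{n+d_j}{n}-1\right),\qquad \tau=\big(1+(\kappa ku)^2\big)^{\kappa}.
$$

**Theorem.** *Under these hypotheses, for all $r$ outside a set of finite measure,*
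$$
(q-n-1-\varepsilon)\,T_f(r)\le\sum_{j=1}^q\frac1{d_j}N^{(L_j)}_{Q_j(f)}(r),
\qquad
L_j=\Big\lceil\frac{(n+1)\,d_j\,(M\tau-1)}{u}\Big\rceil .
$$
*If the $Q_j$ have constant coefficients, $\tau$ may be replaced by $1$.*

This is the Main Theorem of [DT1] in full. Section 6 checks that these $L_j$ never exceed the explicit bounds of [DT1, Proposition 1.2].

### Previous proofs

Moving hyperplanes were treated by Ru and Stoll [RS]. Fixed hypersurfaces were treated by Ru [Ru], and with truncation by An and Phuong [AP]. For moving hypersurfaces I know of two methods.

1. **Filtrations.** Dethloff and Tan [DT1] use the Corvaja–Zannier filtration [CZ]. They compute its quotients using regular sequences, the Cohen–Macaulay property and the Hilbert function of a complete intersection. Quang [Q1] keeps this algebra and shortens the analysis by quoting a general form of Cartan's theorem. The filtration of [DT2] avoids regular sequences, but needs a longer asymptotic analysis, and the result there is untruncated.

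2. **Chow weights.** Quang [Q2] proposed a simpler route, developed with explicit truncation by Quang and Chi [QC, §3]. It uses the Evertse–Ferretti inequality between Hilbert and Chow weights [EF], a lower bound for Chow weights, a specialization argument for a moving family of varieties, and the general form of Cartan's theorem.

For fixed targets, Ru and Vojta [RV] gave another proof, based on Autissier's filtration and concavity theorem. These later papers also cover subvarieties or weaker position hypotheses, which are not considered here.

The explicit levels for moving targets in [DT1, Q1, QC] grow at least exponentially in $1/\varepsilon$. For fixed targets, the levels in [AP, DT1, DQ] have order $\varepsilon^{-n}$.

### What is new

Following Corvaja–Zannier and Ru, we seek a basis of the forms of degree $u$ whose product is highly divisible by given $Q_j$. We also use Cartan's Wronskian [Ca] and Steinmetz's device for moving coefficients [St]. Two steps are, to my knowledge, new.

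* **The basis need not be constructed (Lemma 3).** Any basis drawn from an obvious spanning set works. Each of $n+1$ exponents has a trivial upper bound, and their weighted sum is nearly the sum of those bounds. So each nearly attains its bound. This replaces the algebra of both methods above.
* **One identity does the analysis (Proposition 4).** It replaces the resultants, the pointwise ordering of the $|Q_j(f)|$, the general form of Cartan's theorem, and the separate computation of the Wronskian's divisor.

No reduction to a common degree is needed. For fixed $n,q,d_1,\dots,d_q$, we obtain $L_j=O(\varepsilon^{-(4\kappa+n-1)})$ for moving targets and $L_j=O(\varepsilon^{-(n-1)})$ for fixed targets.

The proof uses no result of [DT1] and no second main theorem.

## 2. Preliminaries

From Nevanlinna theory we use the following standard facts; see [NO].

* Jensen's formula: $\int_r\log|g|=N_g(r)-N_{1/g}(r)+O(1)$.
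* The identity $T_g(r)=m(r,g)+N_{1/g}(r)+O(1)$, where $m(r,g)=\int_r\log^+|g|$. We also use the usual bounds for the characteristic of sums, products and quotients, and $T_{f_i/f_0}\le T_f+O(1)$.
* The lemma on the logarithmic derivative [Vi]: for $g\not\equiv0$ and any multi-index $\gamma$, we have $m(r,\partial^\gamma g/g)\le o(T_g(r))+O(1)$ outside a set of finite measure.

**Normalization.** The theorem is trivial for $q=n+1$, so assume $q\ge n+2$. Any $n$ forms of positive degree have a common zero in $\mathbb P^n$, so no $Q_j(z_0)$ is the zero form. Divide each $Q_j$ by a coefficient that does not vanish at $z_0$. This preserves $K$ and the hypotheses, and changes the counting functions by $S(r)$.

Thus we may assume that $Q_j\in K[x]$ and that one coefficient of each $Q_j$ equals $1$. There are $\kappa$ other coefficients in all. Since they are small, Jensen's formula gives
$$
N_{Q_j(f)}(r)\le d_jT_f(r)+S(r). \tag{1}
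$$

Throughout, $J$ denotes a subset of $\{1,\dots,q\}$ with $n+1$ elements, and $K[x]_e$ is the space of forms of degree $e$.

The next two lemmas are classical, and we include their proofs. The first is Macaulay's degree bound in the Nullstellensatz, proved by a standard induction (compare [La]). The value of the bound matters only for estimating $L_j$.

**Lemma 1.** *Let $P_1,\dots,P_l\in K[x]$ be forms of positive degrees at most $\delta$, with coefficients holomorphic at $z_0$. Suppose the $P_j(z_0)$ have no common zero in $\mathbb P^n$. Then the ideal $(P_1,\dots,P_l)$ contains $K[x]_e$ for all $e>(n+1)(\delta-1)$.*

*Proof.* The assertion is that the linear map $(C_j)\mapsto\sum C_jP_j$ is surjective in degree $e$. A minor that is nonzero at $z_0$ is nonzero in $K$. So it suffices to treat the forms $P_j(z_0)$ over $\mathbb C$.

For $0\le v\le n+1$, let $G_v=\mathbb C[x]/(x_v,\dots,x_n)$. Let $H_i(G_v)$ be the graded Koszul homology of these forms with coefficients in $G_v$. The forms annihilate this homology [Ei, Ch. 17], so by the Nullstellensatz each variable acts nilpotently on it. We show by induction on $v$ that, for all $i$,
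$$
H_i(G_v)_e=0\quad\text{when } e>i\delta+v(\delta-1).
$$
For $G_0=\mathbb C$, the $i$-th term of the complex itself vanishes in degrees above $i\delta$. For $v\ge1$, the sequence $0\to G_v(-1)\xrightarrow{x_{v-1}}G_v\to G_{v-1}\to0$ gives an exact sequence
$$
H_{i+1}(G_{v-1})_{e+1}\longrightarrow H_i(G_v)_e\xrightarrow{\ x_{v-1}\ }H_i(G_v)_{e+1}.
$$
By induction, the left term vanishes for every $e>i\delta+v(\delta-1)$. In these degrees $x_{v-1}$ is therefore both injective and nilpotent, so the homology vanishes. Now take $i=0$ and $v=n+1$. ∎

The second lemma provides a Wronskian in several variables (compare [Fu]). For $m=1$ it is the ordinary Wronskian.

**Lemma 2.** *Let $g=(g_1,\dots,g_D)$ be meromorphic functions on $\mathbb C^m$, linearly independent over $\mathbb C$. There are multi-indices $\gamma_1,\dots,\gamma_D$ with $|\gamma_i|\le i-1$ such that $W(g)=\det(\partial^{\gamma_i}g_l)\not\equiv0$ and $W(hg)=h^DW(g)$ for every meromorphic $h$.*

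*Proof.* Let $V_p$ be the span, over the field of meromorphic functions, of the vectors $\partial^\gamma g$ with $|\gamma|\le p$. The Taylor series of the $g_l$ at a point of holomorphy are independent, so $\dim V_p=D$ for large $p$. If $V_p=V_{p+1}$, then $V_p$ is closed under differentiation. Hence the dimensions increase strictly until they reach $D$.

Choose the rows $\partial^{\gamma_i}g$ by extending a basis successively through $V_0\subset V_1\subset\cdots$. Then $|\gamma_i|\le i-1$ and $W(g)\not\equiv0$. By Leibniz's rule, $\partial^{\gamma_i}(hg)-h\,\partial^{\gamma_i}g$ is a combination of earlier rows. This gives the last assertion. ∎

## 3. The dimension count

Put $s=(n+1)(d-1)$, so that $u=(n+1)sk+1$.

**Lemma 3.** *For each $J$, the space $K[x]_u$ is spanned by the products of degree $u$ of the form*
$$
x^\beta\prod_{j\in J}Q_j^{\alpha_j},\qquad|\beta|\le s. \tag{2}
$$
*Choose any basis from this list, and let $a_j$ be the sum of the exponents $\alpha_j$ over its $M$ members. Then*
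$$
d_ja_j\ge\frac{uM}{n+1}-sM\ge\Big(1-\frac1k\Big)\frac{uM}{n+1}\qquad(j\in J).
$$

*Proof.* By Lemma 1, every form of degree greater than $s$ equals $\sum_{j\in J}C_jQ_j$ with forms $C_j$ of lower degree. Induction on the degree shows that the products (2) span.

Let $M(e)=\dim K[x]_e$, with $M(e)=0$ for $e<0$. The basis members with $\alpha_j\ge i$ are independent multiples of $Q_j^i$, so there are at most $M(u-id_j)$ of them. Since $M(e)$ is nondecreasing,
$$
d_ja_j\le d_j\sum_{i\ge1}M(u-id_j)\le\sum_{e<u}M(e)=\binom{u+n}{n+1}=\frac{uM}{n+1}. \tag{3}
$$
On the other hand, each member satisfies $\sum_{j\in J}d_j\alpha_j\ge u-s$. Therefore
$$
\sum_{j\in J}d_ja_j\ge(u-s)M.
$$
Subtracting (3) for the other $n$ indices gives the first inequality. The second follows from $u\ge(n+1)sk$. ∎

The sum $\sum_iM(u-id_j)$ is familiar from [RV]. Here it is used only as an upper bound.

## 4. The partial fraction identity

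**Proposition 4.** *Let $F=\prod_{j=1}^qQ_j^{A_j}$, with positive integers $A_j$. Let $U\subset K[x]_u$ be a $\mathbb C$-subspace of finite dimension $D\ge2$. Suppose that, for every $J$, the space $U$ has a $\mathbb C$-basis whose product $\Pi_J$ is divisible in $K[x]$ by $\prod_{j\in J}Q_j^{A_j}$. Then, with $\rho=D(D-1)/2$,*
$$
(\deg F-uD)\,T_f(r)\le N^{(\rho)}_{F(f)}(r)+S(r).
$$

*Proof.* Put $e=\deg F-uD$ and $P_J=\prod_{j\notin J}Q_j^{A_j}$. At most $n$ of the $Q_j(z_0)$ vanish at any point of $\mathbb P^n$, so the $P_J(z_0)$ have no common zero. By Lemma 1, for some large $w$ there are homogeneous relations $x_i^w=\sum_JC_{iJ}P_J$ in $K[x]$, for $0\le i\le n$.

By hypothesis $F$ divides $P_J\Pi_J$. Hence $R_{iJ}=C_{iJ}P_J\Pi_J/F$ belongs to $K[x]_{w-e}$, and
$$
\frac{x_i^w}{F}=\sum_J\frac{R_{iJ}}{\Pi_J}.
$$

Fix one basis of $U$ and evaluate it at $f$. By nondegeneracy, the resulting functions are independent over $\mathbb C$. Let $W$ be their Wronskian from Lemma 2. Substituting $f$ in the identity and multiplying by $W$ gives
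$$
f_i^w\,\Phi=\sum_JR_{iJ}(f)\,\Lambda_J,
\qquad\text{where}\quad\Phi=\frac{W}{F(f)},\quad\Lambda_J=\frac{W}{\Pi_J(f)}. \tag{4}
$$

Let $\phi_1,\dots,\phi_D$ be the basis belonging to $J$, and put $g_l=\phi_l(f)/f_0^u$. A change of basis multiplies $W$ by a nonzero constant. So the homogeneity in Lemma 2 gives
$$
\Lambda_J=\text{const}\cdot\det\big(\partial^{\gamma_i}g_l/g_l\big).
$$
This has two consequences.

* Each $g_l$ is a polynomial in the $f_i/f_0$ with small coefficients, so $T_{g_l}\le O(T_f)+S(r)$. The lemma on the logarithmic derivative gives $m(r,\Lambda_J)=S(r)$.
* Along any irreducible hypersurface of $\mathbb C^m$, one differentiation lowers the order of a function by at most one. So the poles of $\Lambda_J$ have order at most $\sum|\gamma_i|\le\rho$.

Let $\mathcal A\subset K$ be the finite set of coefficients of the $R_{iJ}$ and of the fixed basis of $U$. We now read off the size and the poles of $\Phi$ from (4).

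*Size.* At each point outside a proper analytic set, apply (4) with an index $i$ for which $|f_i|=\|f\|$. This gives
$$
\|f\|^e\,|\Phi|\le\text{const}\cdot\max_{a\in\mathcal A}|a|\cdot\max_J|\Lambda_J|.
$$
Take logarithms and average over the sphere. The right side contributes at most $S(r)$, so Jensen's formula yields
$$
e\,T_f(r)\le N_{1/\Phi}(r)+S(r). \tag{5}
$$

*Poles.* Let $h$ be the product of the denominators in reduced representations of the elements of $\mathcal A$. Then $h$ and all $ha$ with $a\in\mathcal A$ are entire, and $N_h(r)=S(r)$.

On any irreducible hypersurface of $\mathbb C^m$, some $f_i$ does not vanish identically. Using that $i$ in (4) gives $\nu_{1/\Phi}\le\rho+\nu_h$ along the hypersurface. Also, $h^DW$ is a Wronskian of entire functions by Lemma 2, so it is entire. Hence $\nu_{1/\Phi}\le\nu_{F(f)}+D\nu_h$. Together these give
$$
\nu_{1/\Phi}\le\min(\nu_{F(f)},\rho)+D\nu_h
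$$
along every irreducible hypersurface. Thus $N_{1/\Phi}(r)\le N^{(\rho)}_{F(f)}(r)+S(r)$, and (5) finishes the proof. ∎

## 5. Proof of the theorem

**Step 1: the space $U$.** This is Steinmetz's device. Let $E_p\subset K$ be the $\mathbb C$-span of the monomials of degree at most $pu$ in the $\kappa$ remaining coefficients of the $Q_j$. Put $t_p=\dim E_p$. Then $t_0=1$ and $t_p\le(pu+1)^\kappa$.

Put $y=\kappa ku$ and $p_1=\kappa ky$. Since $y\ge k\ge6$,
$$
t_{p_1}\le(y^2+1)^\kappa=\tau\le2^{\kappa y}\le(1+1/k)^{p_1}.
$$
Hence some $p$ with $0\le p<p_1$ satisfies
$$
t_{p+1}\le(1+1/k)\,t_p,\qquad t_{p+1}\le\tau. \tag{6}
$$
For constant coefficients all $t_p$ equal $1$, so (6) holds with $\tau=1$.

Let $U$ be the space of forms of degree $u$ with coefficients in $E_{p+1}$. Its dimension over $\mathbb C$ is $D=t_{p+1}M\le\tau M$. Put
$$
B=\frac{k-1}{k+1}\cdot\frac{uD}{n+1},\qquad A_j=\lceil B/d_j\rceil .
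$$

**Step 2: the bases.** Fix $J$ and take a $K$-basis of $K[x]_u$ as in Lemma 3. The coefficients of its members lie in $E_1$. Multiply each member by each element of a $\mathbb C$-basis of $E_p$. This gives $t_pM$ elements of $U$ that are independent over $\mathbb C$. Extend them arbitrarily to a basis of $U$.

The product of this basis is divisible by $\prod_{j\in J}Q_j^{t_pa_j}$. By Lemma 3 and (6),
$$
d_jt_pa_j\ge\frac{k\,t_{p+1}}{k+1}\cdot\frac{k-1}{k}\cdot\frac{uM}{n+1}=B.
$$
As $t_pa_j$ is an integer, $t_pa_j\ge A_j$. So Proposition 4 applies.

**Step 3: conclusion.** By the definition of $L_j$,
$$
A_jL_j\ge\frac{B}{d_j}\cdot\frac{(n+1)d_j(D-1)}{u}=\frac{k-1}{k+1}D(D-1)\ge\rho.
$$
It follows that $\min(\nu_{F(f)},\rho)\le\sum_jA_j\min(\nu_{Q_j(f)},L_j)$. Proposition 4 therefore gives
$$
\sum_{j=1}^qd_jA_j\Big(T_f(r)-\frac1{d_j}N^{(L_j)}_{Q_j(f)}(r)\Big)\le uD\,T_f(r)+S(r).
$$
By (1), each bracket is nonnegative up to $S(r)$. We may thus replace each weight $d_jA_j$ by its lower bound $B$. Dividing by $B$ gives
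$$
\Big(q-\frac{uD}{B}\Big)T_f(r)\le\sum_{j=1}^q\frac1{d_j}N^{(L_j)}_{Q_j(f)}(r)+S(r).
$$
Finally,
$$
\frac{uD}{B}=n+1+\frac{2(n+1)}{k-1}<n+1+\varepsilon .
$$
The strict inequality absorbs $S(r)$, and the theorem is proved. ∎

## 6. Comparison with the original truncation levels

This section is not needed for the proof. Let $d'=\operatorname{lcm}(d_1,\dots,d_q)$ and
$$
u'=d'\big\lfloor2(n+1)(2^n-1)(nd'+1)\varepsilon^{-1}+n+1\big\rfloor,\qquad M'=\binom{u'+n}{n},\qquad b=M'^2\binom qn .
$$
The explicit bound in [DT1, Proposition 1.2] is
$$
L_j'=\frac{d_j(M'\tau'-1)}{d'}+1,
$$
where $\tau'=1$ for fixed targets and $\tau'\ge b^{\,b-1}$ for moving targets. We check that $L_j\le L_j'$.

We have $k\le2(n+2)/\varepsilon$ and
$$
(n+1)(n+2)(d-1)\le(2^n-1)\,d\,(nd+1).
$$
For $n=1$ the latter says $(d-2)(d-3)\ge0$, and for $n\ge2$ it follows from $2^n-1\ge n+1$. Hence $u\le u'$. Also $k\le u'$ and $(n+1)d'\le u'$.

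*Fixed targets.* The quotient $(M-1)/u$ is a polynomial in $u$ with nonnegative coefficients. So
$$
\frac{(n+1)(M-1)}{u}\le\frac{(n+1)(M'-1)}{u'}\le\frac{M'-1}{d'},
$$
which gives $L_j\le L_j'$.

*Moving targets.* We have $\kappa<qM'\le b/M'$, $\;k,u<M'$ and $M'\ge11$. Thus $\kappa ku<b^2$, and $\tau\le b^{4\kappa}\le b^{\,b-2}$. Since $(n+1)d'<b$, it follows that $(n+1)d'M\tau<M'\tau'$. Hence $L_j\le(n+1)d_jM\tau\le L_j'$.

## References

[AP] T. T. H. An and H. T. Phuong, *An explicit estimate on multiplicity truncation in the second main theorem for holomorphic curves encountering hypersurfaces in general position in projective space*, arXiv:0708.0913.

[Ca] H. Cartan, *Sur les zéros des combinaisons linéaires de p fonctions holomorphes données*, Mathematica (Cluj) 7 (1933).

[CZ] P. Corvaja and U. Zannier, *On a general Thue's equation*, Amer. J. Math. 126 (2004).

[DQ] G. Dethloff and S. D. Quang, *A new degenerated second main theorem for meromorphic mappings with hypersurfaces*, arXiv:2609.17142.

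[DT1] G. Dethloff and T. V. Tan, *A second main theorem for moving hypersurface targets*, Houston J. Math. 37 (2011); arXiv:math/0703572.

[DT2] G. Dethloff and T. V. Tan, *Holomorphic curves into algebraic varieties intersecting moving hypersurface targets*, arXiv:1503.08801.

[EF] J.-H. Evertse and R. G. Ferretti, *Diophantine inequalities on projective varieties*, Int. Math. Res. Not. (2002).

[Ei] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[Fu] H. Fujimoto, *Non-integrated defect relation for meromorphic maps of complete Kähler manifolds into $P^{N_1}(\mathbb C)\times\cdots\times P^{N_k}(\mathbb C)$*, Japan. J. Math. 11 (1985).

[La] D. Lazard, *Résolution des systèmes d'équations algébriques*, Theoret. Comput. Sci. 15 (1981).

[NO] J. Noguchi and T. Ochiai, *Geometric Function Theory in Several Complex Variables*, Amer. Math. Soc., 1990.

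[Q1] S. D. Quang, *Second main theorem for meromorphic mappings with moving hypersurfaces in subgeneral position*, arXiv:1610.08456.

[Q2] S. D. Quang, *Meromorphic mappings into projective varieties with arbitrary families of moving hypersurfaces*, arXiv:2012.07840.

[QC] S. D. Quang and N. L. Chi, *Meromorphic mappings into projective varieties intersecting arbitrary families of moving hypersurfaces*, arXiv:2605.26034.

[RS] M. Ru and W. Stoll, *The second main theorem for moving targets*, J. Geom. Anal. 1 (1991).

[Ru] M. Ru, *A defect relation for holomorphic curves intersecting hypersurfaces*, Amer. J. Math. 126 (2004).

[RV] M. Ru and P. Vojta, *A birational Nevanlinna constant and its consequences*, arXiv:1608.05382.

[St] N. Steinmetz, *Eine Verallgemeinerung des zweiten Nevanlinnaschen Hauptsatzes*, J. Reine Angew. Math. 368 (1986).

[Vi] A. Vitter, *The lemma of the logarithmic derivative in several complex variables*, Duke Math. J. 44 (1977).
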